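\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\Cb}{\overline{\mathbb C}}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\YY}{\mathcal Y}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Ker}{Ker}

\title{Invariant subspaces of generalized backward shifts and of compact
perturbations of the backward shift in an arbitrary domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the closed invariant subspaces of the generalized backward shift
in the Fr\'echet space of holomorphic functions on an arbitrary plane domain
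$\Omega$ containing the origin. They correspond bijectively to pairs formed
by a domain, obtained from $\Omega$ by adding components of its complement,
and a divisor on that domain. Such a classification was known for simply
connected domains. We also solve the problem for $\CC^n$-valued functions and
for all compact perturbations of the backward shift. Every such perturbation
is similar to the direct sum of a generalized backward shift and a finite
matrix, and it admits spectral synthesis.

\medskip
{\bf Keywords:} invariant subspace, backward shift, multiply connected
domain, compact perturbation, spectral synthesis
\end{abstract}

\section*{Introduction}

Let $\Omega\subset\CC$ be a domain with $0\in\Omega$, and let $H(\Omega)$
be the Fr\'echet space of holomorphic functions on $\Omega$. For
$g_0\in H(\Omega)$ with $g_0(0)=1$, the generalized backward shift, or
Pommiez operator, is $D_{0,g_0}f=(f-g_0f(0))/z$. It differs from the backward
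shift $D_0f=(f-f(0))/z$ by an operator of rank at most one. If $g_0$ is
replaced by a holomorphic $n\times n$ matrix $G$ with $G(0)=I$, the same
formula gives an operator $D_{0,G}$ in $H(\Omega)^n$, and these operators are
all the left inverses of multiplication by $z$. The subject of this paper is
the lattice of closed invariant subspaces of $D_{0,G}$ and, more generally,
of $D_0+B$ with $B$ compact.

In the Hardy space $H^2$, the cyclic vectors and invariant subspaces of $D_0$
were studied by R.~Douglas, H.~Shapiro and A.~Shields \cite{DSS}. Work in
$H(\Omega)$ began with cyclic vectors. For $D_0$ they were investigated by
M.~G.~Khaplanov and Yu.~A.~Kaz'min (see the references in \cite{IMM}) and, in
finitely connected domains, by N.~E.~Linchuk \cite{NL}. Yu.~S.~Linchuk
\cite{YL} treated $D_{0,g_0}$ with a zero-free $g_0$, and O.~A.~Ivanova and
S.~N.~Melikhov \cite{IM15} allowed zeros when $\Omega$ is simply connected.
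Invariant subspaces in spaces of entire functions of exponential type are
described in \cite{IM17}. The result closest to ours is due to
O.~A.~Ivanova, S.~N.~Melikhov and Yu.~N.~Melikhov
\cite[Theorems 2--4]{IMM}. They proved that for a \emph{simply connected}
$\Omega$ every closed invariant subspace of $D_{0,g_0}$ is either an ideal
containing $g_0$ or one of an explicit list of finite-dimensional spaces of
rational multiples of $g_0$.

Perturbations of shifts have been studied mostly in Banach spaces.
J.~M.~Freeman \cite{Fr} proved that certain perturbations of the shift are
similar to it. L.~Robert reduced a class of compact perturbations in $\ell^2$
to perturbations of rank one \cite{R05}, and found a similarity criterion for
certain rank one perturbations \cite{R12}. S.~Das and J.~Sarkar \cite{DS}
described the invariant subspaces of a class of finite rank perturbations of
the shift in $H^2$. All these results put conditions on the perturbation
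beyond compactness. In $H(\Omega)^n$ we shall need none.

Our main results are Theorems 1--3, and they hold for every domain, of finite
or infinite connectivity. Theorem 1 says that a closed invariant subspace of
$D_{0,g_0}$ consists of all $f$ such that $zf/g_0$ continues meromorphically
to a domain $V$ with poles bounded by a divisor $d$. Here $V$ is the union of
$\Omega$ and some components of $\Cb\setminus\Omega$, and the pair $(V,d)$ is
unique. The two classes of \cite{IMM} are the extreme cases $V=\Omega$ and
$V=\Cb$. They exhaust the lattice only if $\Omega$ is simply connected.
Theorem 2 gives the classification for $D_{0,G}$. Theorem 3 shows that, up to
similarity, the compact perturbations of $D_0$ are exactly the operators
$D_{0,G}\oplus J$ with $J$ a finite matrix, and it lists their invariant
subspaces. Criteria for cyclicity, similarity and unicellularity follow.

The proofs rest on two methods and do not use the results of \cite{IMM}.
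The first is the usual passage, in spectral synthesis, from an invariant
subspace to its annihilator. The annihilator is a module of germs on a
compact set, and we recover it from its restrictions to the components by
means of idempotents, as in R.~S.~Pierce's representation of modules
\cite{P}. The second is the solution of a commutator equation, in the spirit
of Friedrichs' method and of \cite{Fr}. It makes the perturbation depend on
finitely many Taylor coefficients, after which the problem is algebraic.

\section{Preliminaries and auxiliary results}

Throughout, $\Omega\subset\CC$ is a domain containing $0$,
$E:=\Cb\setminus\Omega$, and $X:=H(\Omega)^n$, with elements written as
columns. Let $\mathcal G_n$ be the set of $n\times n$ matrices $G$ over
$H(\Omega)$ with $G(0)=I$. We write $m(a,g)\ge0$ for the order of the zero of
$g$ at $a$, and $\CC[z]_j$ for the polynomials of degree at most $j$.

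For an operator $A$, $\Lat A$ is the set of all closed invariant subspaces,
the trivial ones included. A \emph{root vector} is an element of some
$\Ker(A-\lambda)^j$. The operator \emph{admits spectral synthesis} if every
$S\in\Lat A$ is the closed span of the root vectors in $S$. An operator is
\emph{compact} if it maps some neighbourhood of zero to a relatively compact
set. Two operators are \emph{similar} if a topological isomorphism intertwines
them.

In this section $K$ is a nonempty compact set in the $w$-plane such that
$U:=\Cb\setminus K$ is connected. A \emph{contour around $K$} in an open set
$N\supset K$ is the positively oriented, piecewise smooth boundary of an open
set $N'$ with $K\subset N'\Subset N$. Exhausting $U$ by subdomains, we see
that $K$ has a base of compact neighbourhoods with connected complement.
By Runge's theorem, a function holomorphic near $K$ is therefore a uniform
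limit of polynomials on a neighbourhood of $K$. This also holds for functions
with values in a Fr\'echet space: approximate the Cauchy integral by Riemann
sums and apply the scalar theorem.

\subsection{Modules of germs}

For a compact set $L$, let $\OO(L)$ be the ring of germs of holomorphic
functions on $L$. Elements of $\OO(L)^n$ are written as rows. The letter $C$
denotes a connected component of $K$, and $h_C$ is the germ of $h$ on $C$.

A \emph{piece} is a subset $P\subset K$ that is open and closed in $K$. Let
$e_P\in\OO(K)$ equal $1$ near $P$ and $0$ near $K\setminus P$. A component of
a compact space is the intersection of the open and closed sets containing
it, so every neighbourhood of $C$ contains a piece $P\supset C$. In
particular, the restriction map $\OO(K)\to\OO(C)$ is onto.

\begin{remark}\label{pid}
A nonzero element of $\OO(C)$ has finitely many zeros on $C$, so it is a
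polynomial times a unit. Hence $\OO(C)$ is a principal ideal domain, and each
nonzero ideal is generated by a unique monic polynomial with all zeros in $C$.
\end{remark}

\begin{definition}
A family $\MM=(M_C)$ of submodules $M_C\subset\OO(C)^n$, indexed by the
components of $K$, is \emph{admissible} if the following holds. Whenever
$h\in\OO(K)^n$ and $h_C\in M_C$, there is a piece $P\supset C$ such that
$h_{C'}\in M_{C'}$ for all components $C'\subset P$.
\end{definition}

The condition is automatic at a component that is itself a piece.

\begin{lemma}\label{local}
For a submodule $M\subset\OO(K)^n$ put $M_C:=\{h_C\mid h\in M\}$. Then
$M\mapsto(M_C)$ is a bijection from the submodules onto the admissible
families, and
\begin{equation}\label{M}
M=\{h\in\OO(K)^n\mid h_C\in M_C\text{ for all }C\}.
\end{equation}
\end{lemma}

\begin{proof}
Each $M_C$ is a submodule because restriction is onto. If $h_C\in M_C$, then
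$h$ agrees near $C$ with an element of $M$, so $e_Ph\in M$ for some piece
$P\supset C$. This proves admissibility. If $h_C\in M_C$ for all $C$,
finitely many such pieces cover $K$. Passing to smaller pieces, we get a
partition $K=\bigcup P_j$ with $e_{P_j}h\in M$, and so $h\in M$. This proves
(\ref{M}).

Conversely, given an admissible family, define $M$ by (\ref{M}). Any element
of $M_C$ is $h_C$ for some $h\in\OO(K)^n$. With $P$ as in the definition,
$e_Ph$ lies in $M$ and has the same germ on $C$.
\end{proof}

We call a function \emph{regular on $C$} if, for some open $N\supset C$, it
agrees on $N\setminus K$ with a function holomorphic in $N$.

\begin{remark}\label{glue}
Every component of $K$ meets $\overline U$, so the union of $U$ with any set
of components is connected. In particular, $U\cup P$ is a domain for each
piece $P$. Let $F$ be holomorphic in $U$, and let $p\ne0$ be a polynomial with
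all zeros in $C$. Then $pF$ is regular on $C$ if and only if, for some piece
$P\supset C$, the function $F$ continues meromorphically to $U\cup P$ with
pole order at most $m(a,p)$ at each $a\in P$. Continuations to $U\cup P_1$
and $U\cup P_2$ agree on the intersection, since $U\cup(P_1\cap P_2)$ is
connected.
\end{remark}

\subsection{The model operator}

Let $Y$ be the Fr\'echet space of holomorphic functions $F:U\to\CC^n$ with
$F(\infty)=0$, and put
$$
(TF)(w):=wF(w)-\lim_{\zeta\to\infty}\zeta F(\zeta).
$$
The function $(T-a)^jF$ differs from $(w-a)^jF$ by a polynomial. Hence the
nonzero root vectors of $T$ are the rational functions in $Y$ with a single
pole.

By the Silva--K\"othe--Grothendieck theorem \cite{K}, the dual of $Y$ is
$\OO(K)^n$ under the pairing
$$
\langle h,F\rangle:=\frac1{2\pi i}\int_\Gamma h(w)F(w)\,dw,
$$
where $\Gamma$ is a contour around $K$ in an open set on which $h$ is
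holomorphic. Clearly $\langle h,TF\rangle=\langle wh,F\rangle$. For an
admissible family $\MM$ put
$$
Y(\MM):=\{F\in Y\mid hF\text{ is regular on }C\text{ for all }C
\text{ and all }h\in M_C\}.
$$

\begin{lemma}\label{model}
\begin{itemize}
\item[(i)] The map $\MM\mapsto Y(\MM)$ is a bijection from the admissible
families onto $\Lat T$.
\item[(ii)] A row $h\in\OO(C)^n$ belongs to $M_C$ if and only if $hF$ is
regular on $C$ for every $F\in Y(\MM)$.
\item[(iii)] The operator $T$ admits spectral synthesis.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M$ be the module corresponding to $\MM$. We first show that
$Y(\MM)=M^\perp$. Let $F\in M^\perp$ and $h\in M$, and let $\Gamma$ be as
above. For $\lambda\notin K$ inside $\Gamma$, Cauchy's formula gives
$$
h(\lambda)F(\lambda)=\frac1{2\pi i}\int_\Gamma\frac{h(w)F(w)}{w-\lambda}\,dw
-\Big\langle\frac h{w-\lambda},F\Big\rangle .
$$
The last term is zero because $h/(w-\lambda)\in M$. So $hF$ is regular on
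every component. Conversely, if $hF$ is regular on $C$, then by Cauchy's
theorem
\begin{equation}\label{small}
\langle e_Ph,F\rangle=0\quad\text{for all pieces $P$ in some neighbourhood
of $C$}.
\end{equation}
For $F\in Y(\MM)$ and $h\in M$ we can partition $K$ into finitely many such
pieces, which gives $\langle h,F\rangle=0$. Thus $Y(\MM)=M^\perp\in\Lat T$.

Next let $h\in\OO(K)^n$ and $h_C\notin M_C$. By Remark \ref{pid} and the
elementary divisor theorem, there are columns $\psi_1,\dots,\psi_n$ over
$\OO(C)$ and polynomials $p_1,\dots,p_n$, possibly zero, such that
$$
M_C=\{v\in\OO(C)^n\mid v\psi_j\in p_j\OO(C),\ 1\le j\le n\}.
$$
So for some $j$ and some $a\in C$ the number $k:=m(a,h\psi_j)$ is less than
$m(a,p_j)\le+\infty$. Let $F$ be the principal part of $\psi_j/(w-a)^{k+1}$
at $a$. It is a root vector, and
$$
\langle v,F\rangle=\frac{(v\psi_j)^{(k)}(a)}{k!},\qquad v\in\OO(K)^n.
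$$
Hence $F\in M^\perp$, while
$\langle e_Ph,F\rangle=\langle h,F\rangle\ne0$ for every piece $P\supset C$.
By (\ref{small}), $hF$ is not regular on $C$. This proves (ii), and with it
the injectivity in (i). In view of (\ref{M}), it also shows that a functional
annihilating all root vectors in $M^\perp$ lies in $M$. By the Hahn--Banach
theorem, these root vectors span a dense subspace of $M^\perp$.

Finally, let $S\in\Lat T$. Its annihilator $M:=S^\perp$ is invariant under
multiplication by polynomials. By Runge's theorem it is an $\OO(K)$-module,
and by the Hahn--Banach theorem $S=M^\perp$. This completes (i) and (iii).
\end{proof}

To apply this to $G\in\mathcal G_n$, let $Z$ be the zero set of $\det G$ in
$\Omega$. We regard $z$ and $w=1/z$ as two coordinates on one sphere, and use
the same letters for sets and functions in both. Then $K:=E\cup Z$ is a
compact set in the $w$-plane with connected complement $U=\Omega\setminus Z$.
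Its components are the components of $E$ and the points of $Z$. We call an
admissible family on this $K$ \emph{$G$-admissible} if $M_{\{a\}}$ contains
the rows of $G$ for every $a\in Z$.

\begin{lemma}\label{transfer}
The map $f\mapsto\widehat f:=zG^{-1}f$ is a topological isomorphism of $X$
onto a closed subspace $\widehat X\subset Y$, and it carries $D_{0,G}$ to
$T$. An admissible family $\MM$ is $G$-admissible if and only if
$Y(\MM)\subset\widehat X$.
\end{lemma}

\begin{proof}
By the maximum principle, $X$ is a closed subspace of $H(U)^n$.
Multiplication by $zG^{-1}$ is an isomorphism of $H(U)^n$ onto $Y$, and
$$
\widehat{D_{0,G}f}=G^{-1}f-f(0)=w\widehat f-f(0)=T\widehat f .
$$
A function $F\in Y$ lies in $\widehat X$ exactly when $GF$ is regular at
every point of $Z$. It remains to apply Lemma \ref{model}\,(ii).
\end{proof}

For $G=I$ we have $K=E$ and $\widehat X=Y$, so $D_0$ is similar to $T$.

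\subsection{Auxiliary results for perturbations of $D_0$}

We shall use the analytic Fredholm theorem \cite[Ch.~XI, \S\,8]{GGK}: if
$\Phi$ is a holomorphic family of compact operators in a Banach space, defined
on a domain, and $I-\Phi$ is invertible at one point, then $I-\Phi$ is
invertible outside a set with no limit points in the domain.

\begin{lemma}\label{reduce}
Let $B$ be a compact operator in $X$. Then $D_0+B$ is similar to $D_0+B'$,
where $B'$ vanishes on $z^kX$ for some $k\in\mathbb N$.
\end{lemma}

\begin{proof}
We pass to the model with $K=E$. Thus $B$ is now a compact operator in $Y$,
$A:=T+B$, and $z^kX$ becomes the space of $F\in Y$ with
$F(w)=O(w^{-k-1})$ at infinity. Write $\|F\|_L:=\max_L|F|$. Choose a compact
$L\subset U$ with nonempty interior such that $B$ maps $\{\|F\|_L\le1\}$ to a
relatively compact set. Let $Y_L$ be the closure of $Y$ in the Banach space
of continuous functions $L\to\CC^n$, and let $\iota:Y\to Y_L$ be restriction.
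Then $B=B_1\iota$ with $B_1:Y_L\to Y$ compact.

1) \emph{The resolvent.} For $\lambda\in\CC\setminus K$ the inverse of
$\lambda-T$ is
$$
(R_\lambda F)(w)=\frac{F(\lambda)-F(w)}{w-\lambda}.
$$
With $R_\infty:=0$, the function $\lambda\mapsto R_\lambda F\in Y$ is
holomorphic in $U$. So $\iota R_\lambda B_1$ is a holomorphic family of
compact operators in $Y_L$ that vanishes at $\infty$. Since $U$ is connected,
$I-\iota R_\lambda B_1$ is invertible outside a set $\Lambda$ with no limit
points in $U$. For $\lambda\in\CC\setminus(K\cup\Lambda)$ we obtain
$$
(\lambda-A)^{-1}
=R_\lambda+R_\lambda B_1(I-\iota R_\lambda B_1)^{-1}\iota R_\lambda .
$$
These operators are strongly continuous in $\lambda$, and hence
equicontinuous on compact sets of such $\lambda$.

2) \emph{The kernel of $B$.} Identify the linear maps $\CC^n\to Y$ with the
elements of $Y^n$. For a $Y^n$-valued function $y$ holomorphic near $K$,
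define an operator in $Y$ by
$$
[y]F:=\frac1{2\pi i}\int_\gamma y(\zeta)F(\zeta)\,d\zeta,
$$
where $\gamma$ is a contour around $K$ in the domain of $y$. Then
$A[y]=[Ay]$ and $[y]T=[\zeta y]$.

Let $N_0$ be the union of those components of $\CC\setminus L$ that meet $K$.
For $x\in\CC^n$, the function $x/(w-\zeta)$ of $w\in L$ depends
holomorphically on $\zeta\in N_0$. All its derivatives in $\zeta$ at points
of $K$ belong to $Y$, so it belongs to $Y_L$ for every $\zeta\in N_0$. Put
$b(\zeta)x:=B_1\big(x/(w-\zeta)\big)$. Then $b$ is holomorphic in $N_0$, and
Cauchy's formula
$F(w)=\frac1{2\pi i}\int_\gamma\frac{F(\zeta)}{w-\zeta}\,d\zeta$, $w\in L$,
gives $B=[b]$.

3) \emph{The similarity.} Choose $Y^n$-valued polynomials $p_j$ converging to
$b$ uniformly on an open neighbourhood of $K$. In that neighbourhood fix a
contour $\Gamma=\partial N$ around $K$ that avoids $\Lambda$, and fix
$\gamma$ around $K$ in $N$. Put
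$r_j(\lambda):=(\lambda-A)^{-1}(b(\lambda)-p_j(\lambda))$ and
$$
y_j(\zeta):=\frac1{2\pi i}\int_\Gamma\frac{r_j(\lambda)}{\lambda-\zeta}\,
d\lambda\quad(\zeta\in N),\qquad
c_j:=\frac1{2\pi i}\int_\Gamma r_j(\lambda)\,d\lambda .
$$
Writing $\zeta-A=(\lambda-A)-(\lambda-\zeta)$, we find that
$(\zeta-A)y_j=b-p_j-c_j$. So $W_j:=I+[y_j]$ satisfies
\begin{equation}\label{comm}
AW_j-W_jT=[\,b-(\zeta-A)y_j\,]=[p_j+c_j].
\end{equation}

By 1), $y_j\to0$ uniformly on $\gamma$. Hence for every continuous seminorm
$\rho$ on $Y$ we have $\rho([y_j]F)\le\varepsilon_j(\rho)\|F\|_\gamma$ with
$\varepsilon_j(\rho)\to0$. Fix $j$ with
$\varepsilon_j(\|\cdot\|_\gamma)\le1/2$. Then
$\rho([y_j]^lF)\le2^{1-l}\varepsilon_j(\rho)\|F\|_\gamma$ for $l\ge1$, so the
Neumann series gives a continuous inverse of $W_j$. By (\ref{comm}),
$W_j^{-1}AW_j=T+W_j^{-1}[p_j+c_j]$. If $k>\deg(p_j+c_j)$, the last term
vanishes on every $F=O(w^{-k-1})$.
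\end{proof}

By Taylor expansion at $0$, we regard $X$ as a submodule of the
$H(\Omega)$-module $\FF:=\CC[[z]]^n$ of formal power series.

\begin{lemma}\label{free}
Let $\YY\subset\FF$ be a linear subspace with $\CC^n+z\YY\subset\YY$. Suppose
that $\YY$ contains $\Phi_0X$ as a subspace of finite codimension, for some
$n\times n$ matrix $\Phi_0$ over $\CC[[z]]$. Then $\YY=G^{-1}X$ for some
$G\in\mathcal G_n$.
\end{lemma}

\begin{proof}
Multiplication by $z$ acts in the finite-dimensional space $\YY/\Phi_0X$, so
$q\YY\subset\Phi_0X$ for a polynomial $q\ne0$. Since
$H(\Omega)=\CC[z]+qH(\Omega)$, the space $\YY$ is an $H(\Omega)$-module. It
is finitely generated and torsion-free. Its rank is $n$, because
$X\subset\YY$ and $q\YY\subset\Phi_0X$.

Every finitely generated ideal of $H(\Omega)$ is principal
\cite[Theorem 15.15]{Ru}, and over an integral domain with this property
finitely generated torsion-free modules are free. So $\YY=\Phi X$ for an
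$n\times n$ matrix $\Phi$ over $\CC[[z]]$. From $\CC^n\subset\YY$ we get
$I=\Phi G_1$ with $G_1$ holomorphic in $\Omega$. In particular $G_1(0)$ is
invertible, and we take $G:=G_1(0)^{-1}G_1$.
\end{proof}

\begin{lemma}\label{normal}
Let $A=D_0+B$, where the linear operator $B$ in $X$ vanishes on $z^kX$,
$k\in\mathbb N$. Then $A$ is similar to the operator $D_{0,G}\oplus J$ in
$X\oplus\CC^s$, for some $G\in\mathcal G_n$, $s\ge0$ and $s\times s$ matrix
$J$.
\end{lemma}

\begin{proof}
1) \emph{A formal model.} Since $Bf$ depends only on the first $k$ Taylor
coefficients of $f$, the operator $B$ extends to a map $\FF\to X$, and $A$
extends to $\FF$. The identity $f=f(0)+z(Af-Bf)$ shows that
\begin{equation}\label{reg}
f\in\FF,\ Af\in X\ \Longrightarrow\ f\in X .
\end{equation}
Let $\LL_m$ be the $nm$-dimensional space of linear functionals on $\FF$ that
vanish on $z^m\FF$, and let $\LL:=\bigcup\LL_m$. Then $\FF$ is the algebraic
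dual of $\LL$. Make $\LL$ a $\CC[t]$-module by $t\ell:=\ell\circ A$. As
$\ell\circ B\in\LL_k$, we have $\LL_m+t\LL_m=\LL_{m+1}$ for $m\ge k$. So
$\LL_k$ generates $\LL$, and $\LL_k+t\LL_k+\dots+t^j\LL_k$ has dimension
$n(k+j)$. For a module of rank $r$ this dimension is $rj+O(1)$, so $\LL$ has
rank $n$. By the structure theorem for finitely generated $\CC[t]$-modules,
$$
\LL=\CC[t]\ell_1\oplus\dots\oplus\CC[t]\ell_n\oplus\LL_{\rm tor},
$$
where the first $n$ summands are free and $\LL_{\rm tor}$ is a
finite-dimensional submodule.

Let $\FF_1\subset\FF$ be the annihilator of $\LL_{\rm tor}$; it is
$A$-invariant. Let $\ell$ be the column with entries $\ell_i$. The
decomposition of $\LL$ shows that
$$
\Psi f:=\sum_{j\ge0}\ell(A^jf)z^j
$$
is a linear bijection of $\FF_1$ onto $\FF$. Clearly $\Psi A=D_0\Psi$.

2) \emph{The image of the holomorphic functions.} The subspace
$X_1:=X\cap\FF_1$ is closed, invariant and of finite codimension in $X$. We
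check that $\YY_1:=\Psi X_1$ satisfies the hypotheses of Lemma \ref{free}.
Let $x\in\CC^n$ and $f\in X_1$, and take $u\in\FF_1$ with
$\Psi u=x+z\Psi f$. Then $Au=f$, so $u\in X_1$ by (\ref{reg}). Thus
$\CC^n+z\YY_1\subset\YY_1$.

Choose $m\ge k$ such that $\LL_m$ contains $\LL_{\rm tor}$ and all the
$\ell_i$. Then $z^m\FF\subset\FF_1$. For $f\in z^m\FF$ we have $A(zf)=f$ and
$\ell(zf)=0$, so $\Psi(zf)=z\Psi f$. Define a matrix $\Phi_0$ by
$\Phi_0x=\Psi(z^mx)$, $x\in\CC^n$. For every $u\in\FF$ the equality
$\Psi(z^mu)=\Phi_0u$ then holds modulo each power of $z$, and hence exactly.
So $\Phi_0X=\Psi(z^mX)$ has finite codimension in $\YY_1$. By
Lemma \ref{free}, $\YY_1=G_1^{-1}X$ with $G_1\in\mathcal G_n$.

The Taylor coefficients of $G_1\Psi f$ are continuous functionals of $f$. By
the closed graph theorem, the bijection $G_1\Psi:X_1\to X$ is a topological
isomorphism.

3) \emph{An invariant complement.} Let $\sigma$ be the spectrum of the
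operator induced by $A$ in $X/X_1$. The elements of $\YY_1$ are meromorphic
in $\Omega$. Let $\YY_2$ consist of those with no pole at the points
$a\in\Omega$ for which $1/a\in\sigma$. Then $\CC^n+z\YY_2\subset\YY_2$, and
$qG_1^{-1}X\subset\YY_2\subset G_1^{-1}X$ for a polynomial $q\ne0$. By
Lemma \ref{free}, $\YY_2=G^{-1}X$ with $G\in\mathcal G_n$.

The subspace $X_2:=\Psi^{-1}\YY_2$ is cut out of $X_1$ by finitely many
continuous functionals. As above, $G\Psi:X_2\to X$ is a topological
isomorphism. Since $GD_0G^{-1}=D_{0,G}$, the subspace $X_2$ is invariant and
$A|_{X_2}$ is similar to $D_{0,G}$. On principal parts at a point $a\ne0$,
the operator $D_0$ acts as multiplication by $1/z$. So the eigenvalues of $A$
in $X_1/X_2$, and therefore in $X/X_2$, lie in $\sigma$.

We claim that $(A-\lambda)X_2=X_2$ for $\lambda\in\sigma$. For $u\in\YY_2$
and $x\in\CC^n$, the function $v:=(x+zu)/(1-\lambda z)$ solves
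$(D_0-\lambda)v=u$. If $1-\lambda z$ has no zero in $\Omega$, then
$v\in\YY_2$. If it vanishes at $a\in\Omega$, then $u$ is holomorphic at $a$,
and the choice $x=-au(a)$ gives $v\in\YY_2$. This proves the claim.

Take a Jordan basis of $X/X_2$, formed by the classes of the vectors
$(A-\lambda_i)^jf_i$, $0\le j<m_i$, where $(A-\lambda_i)^{m_i}f_i\in X_2$. By
the claim, we can subtract from $f_i$ an element of $X_2$ so that
$(A-\lambda_i)^{m_i}f_i=0$. These vectors then span a finite-dimensional
invariant complement of $X_2$, and $J$ is the matrix of $A$ on it.
\end{proof}

\section{Main results}

\subsection{The scalar case}

Let $n=1$, $g_0\in H(\Omega)$ and $g_0(0)=1$.

\begin{definition}
A \emph{$g_0$-pair} $(V,d)$ consists of
\begin{itemize}
\item an open set $V\subset\Cb$ that is the union of $\Omega$ and a possibly
empty set of components of $E$;
\item a function $d:V\to\mathbb N\cup\{0\}$ whose support has no limit point
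in $V$, such that $d(a)\le m(a,g_0)$ for $a\in\Omega$.
\end{itemize}
We put $d:=+\infty$ on $\Cb\setminus V$. Let $S(V,d)$ be the set of
$f\in H(\Omega)$ such that $zf/g_0$ continues meromorphically to $V$ with
pole order at most $d(a)$ at each $a\in V$.
\end{definition}

By Remark \ref{glue}, $V$ is connected.

\begin{theorem}\label{scalar}
Let $\Omega\subset\CC$ be any domain containing $0$.
\begin{itemize}
\item[(i)] The map $(V,d)\mapsto S(V,d)$ is a bijection from the $g_0$-pairs
onto $\Lat D_{0,g_0}$. Moreover, $S(V,d)\subset S(V',d')$ if and only if
$d\le d'$ on $\Cb$.
\item[(ii)] The subspace $S(V,d)$ is the closed span of the functions
$$
\frac{g_0(z)}{(z-a)^k}\ \ (a\in\CC,\ 1\le k\le d(a)),\qquad
g_0(z)z^{k-1}\ \ (1\le k\le d(\infty)).
$$
\item[(iii)] If $V=\Cb$, then $\dim S(V,d)=\sum_ad(a)<\infty$. Otherwise
$S(V,d)=u\cdot H(V)|_\Omega$ for some $u\in H(\Omega)$ with $u(0)\ne0$.
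\end{itemize}
\end{theorem}

\begin{proof}
(i): By Lemmas \ref{model} and \ref{transfer}, the closed invariant subspaces
are the spaces $\{f\mid\widehat f\in Y(\MM)\}$ with $\MM$ a $g_0$-admissible
family, and this correspondence and its inverse reverse inclusions.

Consider any family of ideals $M_C\subset\OO(C)$ with $g_0\in M_{\{a\}}$ for
$a\in Z$. Write $M_C=p_C\OO(C)$, where $p_C$ is either zero or a monic
polynomial in $w$ with all zeros in $C$. Let $V$ be the union of $U$ and all
$C$ with $p_C\ne0$. Put $d(a):=m(a,p_C)$ on each such $C$, and $d:=0$ on $U$.
The condition at the points of $Z$ says exactly that $\Omega\subset V$ and
$d\le m(\cdot,g_0)$ in $\Omega$. Every $g_0$-pair comes from exactly one such
family, since its divisor has finite support on each compact $C\subset V$.

We claim that the family is admissible if and only if $(V,d)$ is a
$g_0$-pair. Suppose that it is admissible, and let $C\subset V$. There is a
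piece $P\supset C$ with $p_C\in M_{C'}$ for all $C'\subset P$. For $C'\ne C$,
the polynomial $p_C$ is a unit of $\OO(C')$. Hence the open set $U\cup P$
lies in $V$, and $d$ has finite support in it. So $(V,d)$ is a $g_0$-pair.

Conversely, let $(V,d)$ be a $g_0$-pair. If $C\subset V$, there is a piece
$P$ with $C\subset P\subset V$ and $d=0$ on $P\setminus C$. Then
$M_{C'}=\OO(C')$ for all other components $C'\subset P$, so the admissibility
condition holds at $C$. If $C\not\subset V$, it holds because
$h_C\in M_C=\{0\}$ means that $h$ vanishes near $C$.

Finally, $\widehat f\in Y(\MM)$ means that $p_C\,zf/g_0$ is regular on $C$
for every $C\subset V$. By Remark \ref{glue}, this is equivalent to
$f\in S(V,d)$.

(ii): The listed functions lie in $S(V,d)$. Their span contains every
$f\in S(V,d)$ for which $\widehat f$ is rational with a single pole. Apply
Lemma \ref{model}\,(iii).

(iii): If $V=\Cb$, then $\widehat f$ runs over the rational functions that
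vanish at $z=0$ and have poles bounded by $d$. If $V\ne\Cb$, the Weierstrass
theorem gives a function $\psi$ meromorphic in $V$ whose only zero is a
simple one at $z=0$ and whose pole orders are exactly $d(a)$. Take
$u:=g_0\psi/z$.
\end{proof}

\begin{remark}
If $\Omega$ is simply connected, then $E$ is connected, so $V=\Omega$ or
$V=\Cb$. These choices give the ideals and the finite-dimensional spaces of
\cite[Theorems 2--4]{IMM}. In every other domain $E$ has a piece
$P\ne\emptyset,E$, and $S(\Omega\cup P,0)$ is of neither kind. For example,
if $\Omega=\CC\setminus\{1\}$ and $g_0=1$, the lattice is the set of all
pairs $(d(1),d(\infty))\in\{0,1,\dots,+\infty\}^2$.
\end{remark}

The first part of the next statement extends the cyclicity criterion of
\cite{IM15} to all domains; compare also \cite{NL,YL}.

\begin{corollary}
\begin{itemize}
\item[(i)] A function $f\in H(\Omega)$ is cyclic for $D_{0,g_0}$ if and only
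if it has no common zero with $g_0$ and there is no nonempty piece $P$ of $E$
such that $f/g_0$ continues meromorphically to $\Omega\cup P$.
\item[(ii)] Every closed invariant subspace of $D_{0,g_0}$ is generated by
one function.
\end{itemize}
\end{corollary}

\begin{proof}
(i): The whole space corresponds to the pair $(\Omega,m(\cdot,g_0))$. For any
other pair, either $d(a)<m(a,g_0)$ at some $a\in\Omega$, or $V$ contains a
nonempty piece of $E$. So the conditions are sufficient. Conversely, if
$f(a)=g_0(a)=0$, the whole orbit of $f$ vanishes at $a$. If $f/g_0$ continues
to $\Omega\cup P$, then $f\in S(\Omega\cup P,d)$, where $d$ is the pole
divisor of $zf/g_0$.

(ii): Choose $f\in S(V,d)$ so that $zf/g_0$ has pole orders exactly $d(a)$ in
$V$. If $V\ne\Cb$, the Weierstrass theorem allows us to require also that
$f\ne0$ and that the zeros of $zf/g_0$ accumulate at every point of
$\partial V$. The subspace generated by $f$ is some $S(V',d')$ with
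$d'\le d$, so $V'\supset V$. The domain $V'$ cannot meet $\partial V$. Hence
$V'=V$, and then $d'=d$.
\end{proof}

\subsection{The vector-valued case}

For $G\in\mathcal G_n$ and a $G$-admissible family $\MM$ put
$$
S_G(\MM):=\{f\in X\mid zhG^{-1}f\text{ is regular on }C
\text{ for all }C\text{ and all }h\in M_C\}.
$$
By Remark \ref{pid}, each $M_C$ is free of rank at most $n$, so at most $n$
rows $h$ have to be tested on each component.

\begin{theorem}\label{vector}
Let $\Omega\subset\CC$ be any domain containing $0$, and let
$G\in\mathcal G_n$.
\begin{itemize}
\item[(i)] The map $\MM\mapsto S_G(\MM)$ is an inclusion-reversing bijection
from the $G$-admissible families onto $\Lat D_{0,G}$.
\item[(ii)] The module $M_C$ consists of all $h\in\OO(C)^n$ such that
$zhG^{-1}f$ is regular on $C$ for every $f\in S_G(\MM)$.
\item[(iii)] The operator $D_{0,G}$ admits spectral synthesis.
\end{itemize}
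\end{theorem}

\begin{proof}
By Lemma \ref{transfer}, the map $f\mapsto\widehat f$ identifies
$\Lat D_{0,G}$ with the set of elements of $\Lat T$ contained in
$\widehat X$. By Lemmas \ref{model}\,(i) and \ref{transfer}, these are the
spaces $Y(\MM)$ with $G$-admissible $\MM$. The preimage of $Y(\MM)$ is
$S_G(\MM)$. Assertions (ii) and (iii) are now the corresponding parts of
Lemma \ref{model}.
\end{proof}

\subsection{The case of an arbitrary compact perturbation}

\begin{theorem}\label{compact}
Let $\Omega\subset\CC$ be any domain containing $0$, and let
$X=H(\Omega)^n$.
\begin{itemize}
\item[(i)] An operator is similar to $D_0+B$ for some compact operator $B$ in
$X$ if and only if it is similar to $D_{0,G}\oplus J$ in $X\oplus\CC^s$, for
some $G\in\mathcal G_n$, $s\ge0$ and $s\times s$ matrix $J$.
\item[(ii)] Put $\widetilde G:={\rm diag}(G,I-zJ)\in\mathcal G_{n+s}$, and
regard $\CC^s$ as the constants in $H(\Omega)^s$. The closed invariant
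subspaces of $D_{0,G}\oplus J$ are exactly the spaces
$S_{\widetilde G}(\MM)$, where $\MM$ is $\widetilde G$-admissible and every
$M_C$ contains the rows of the $s\times(n+s)$ matrix $(0,\ wI-J)$.
\item[(iii)] Every compact perturbation of $D_0$ in $X$ admits spectral
synthesis.
\item[(iv)] For $n=1$, the closed invariant subspaces of $D_{0,g_0}\oplus J$
are exactly the sums $S(V,d)+S_0$, where $(V,d)$ is a $g_0$-pair and $S_0$ is
a finite-dimensional invariant subspace.
\end{itemize}
\end{theorem}

\begin{proof}
(i): Necessity follows from Lemmas \ref{reduce} and \ref{normal}. For
sufficiency, let $W:X\to X\oplus\CC^s$ replace the first coordinate $f_1$ of
$f$ by $D_0^sf_1$ and record the first $s$ Taylor coefficients of $f_1$. This
is an isomorphism, and $WD_0W^{-1}-(D_0\oplus0)$ has range in $\CC^s$. Hence
$W^{-1}(D_{0,G}\oplus J)W-D_0$ has finite rank.

(ii): We have $D_{0,I-zJ}\,x=Jx$ for $x\in\CC^s$. So $D_{0,G}\oplus J$ is the
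restriction of $D_{0,\widetilde G}$ to the closed invariant subspace
$X\oplus\CC^s$. For $(f,v)\in X\oplus H(\Omega)^s$,
$$
z\,(0,\ wI-J)\,\widetilde G^{-1}\binom fv=v .
$$
By Remark \ref{glue} and Liouville's theorem, $v$ is constant if and only if
it is regular on all components. By Theorem \ref{vector}\,(ii), the stated
condition on $\MM$ is therefore equivalent to
$S_{\widetilde G}(\MM)\subset X\oplus\CC^s$.

(iii): Spectral synthesis is preserved by similarity and by restriction to a
closed invariant subspace. Apply (i) and Theorem \ref{vector}\,(iii) for
$\widetilde G$.

(iv): Such sums are closed and invariant. Conversely, let $S$ be closed and
invariant. By Theorem \ref{scalar}, $S\cap X=S(V,d)$ for some $g_0$-pair.
This subspace has finite codimension in $S$, so by (iii) finitely many root
vectors span $S$ modulo $S(V,d)$. Let $S_0$ be the invariant subspace that
they generate.
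\end{proof}

\begin{remark}
None of the hypotheses in (iii) can be omitted. Multiplication by $z$ is a
continuous perturbation of $D_0$ with no eigenvectors. If $\Omega$ is a
disconnected open set, the functions supported on a component not containing
$0$ form a closed $D_0$-invariant subspace with no eigenvectors. Finally, let
$\Omega$ be bounded and let $\CC^n$ be replaced by $\ell^2$. Then every
operator $Q$ of small norm in $\ell^2$ is similar to the restriction of $D_0$
to $\{(I-zQ)^{-1}x\mid x\in\ell^2\}$.
\end{remark}

In the scalar case the Jordan structure is a complete similarity invariant.

\begin{corollary}
Two compact perturbations $A_1,A_2$ of $D_0$ in $H(\Omega)$ are similar if
and only if $\dim\Ker(A_1-\lambda)^j=\dim\Ker(A_2-\lambda)^j$ for all
$\lambda\in\CC$ and $j\in\mathbb N$.
\end{corollary}

\begin{proof}
Only sufficiency needs proof. We may take $A_i=D_{0,g_i}\oplus J_i$. Let
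$\sigma$ be the union of the spectra of $J_1$ and $J_2$. Let $p_i$ be the
polynomial with $p_i(0)=1$ whose zeros are the zeros $a$ of $g_i$ with
$1/a\in\sigma$, taken with their multiplicities. Then
$$
H(\Omega)=p_iH(\Omega)\oplus\frac{g_i}{p_i}\CC[z]_{\deg p_i-1},
$$
and both summands are $D_{0,g_i}$-invariant. On the first, $D_{0,g_i}$ is
similar to $D_{0,g_i/p_i}$. On the second, its spectrum lies in $\sigma$.
Adding the second summand to $J_i$, we may assume that $g_i(a)\ne0$ whenever
$a\in\Omega$ and $1/a\in\sigma$.

By Lemma \ref{transfer} and the form of the root vectors of $T$, the
dimension of $\Ker(D_{0,g}-\lambda)^j$ is $j$ if $1/\lambda\in E$, and
$\min\{j,m(1/\lambda,g)\}$ otherwise. So the hypothesis for
$\lambda\in\sigma$ shows that $J_1$ and $J_2$ are similar. For
$\lambda\notin\sigma$ it shows that $g_2/g_1$ is invertible in $H(\Omega)$.
Multiplication by $g_2/g_1$ carries $D_{0,g_1}$ to $D_{0,g_2}$.
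\end{proof}

Recall that $A$ is unicellular if $\Lat A$ is totally ordered.

\begin{corollary}
A compact perturbation of $D_0$ in $H(\Omega)^n$ is unicellular if and only
if $n=1$, $\Omega=\CC$, and it is similar to $D_0$.
\end{corollary}

\begin{proof}
A unicellular operator cannot have two independent eigenvectors. Since
$\Ker D_{0,G}=G\CC^n$, this forces $n=1$ and $s=0$ in
Theorem \ref{compact}\,(i); write $G=g_0$. Each $a\in\CC\setminus\Omega$ and
each zero $a$ of $g_0$ would give a further eigenvector $g_0/(z-a)$. So
$\Omega=\CC$, $g_0$ has no zeros, and $D_{0,g_0}=g_0D_0g_0^{-1}$. Conversely,
by Theorem \ref{scalar}, the nontrivial closed invariant subspaces of $D_0$
in $H(\CC)$ form the chain $\CC[z]_j$, $j\ge0$.
\end{proof}

\end{document}
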